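\documentclass{amsart}
\usepackage{amssymb,mathtools}
\usepackage[british]{babel}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\cod}{Cod}
\newcommand{\rca}{\mathsf{RCA}_0}
\newcommand{\wkl}{\mathsf{WKL}_0}
\newcommand{\aca}{\mathsf{ACA}_0}
\newcommand{\atr}{\mathsf{ATR}_0}
\newcommand{\pica}{\Pi^1_1\text{-}\mathsf{CA}_0}
\newcommand{\ipp}{\mathsf{IPP}}
\newcommand{\stcoh}{\mathsf{StCOH}}
\newcommand{\efa}{\mathsf{EFA}}
\newcommand{\pra}{\mathsf{PRA}}
\newcommand{\dst}{\mathsf{DST}}
\newcommand{\slow}{^{\mathrm{sl}}}
\newcommand{\res}{{\restriction}}

\title{Avoiding logical strength in descriptive set theory}
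\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The perfect set theorem, Silver's dichotomy and the Galvin-Prikry theorem are standard examples of logical strength. In reverse mathematics, they require $\atr$, $\pica$ or more. We show that this strength can be avoided. Freund, Pischke and Uftring have used Cauchy sequences without rates to develop elementary analysis in a conservative extension of~$\rca$. We prove that the three theorems can be added to their framework, even for all projective sets, and that the result is still $\Pi^0_2$-conservative over primitive recursive arithmetic. Here the Galvin-Prikry theorem is read as a statement about subsets of a fixed order type. With the traditional representation, the same principles are conservative over elementary arithmetic once $\Sigma^0_1$-induction is omitted. In both settings, the Cantor-Bendixson theorem keeps its strength, even though it is classically equivalent to Silver's dichotomy.
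\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

One aim of reverse mathematics is to find out how much of Hilbert's program can be saved, i.e., which infinitary theorems can be eliminated from proofs of finitary statements. The usual answer is organized around the five axiom systems in S.~Simpson's book~\cite{simpson09}. The first two, $\rca$ and $\wkl$, are $\Pi^0_2$-conservative over primitive recursive arithmetic~($\pra$). Sequential compactness leads to $\aca$ and hence to Peano arithmetic. Descriptive set theory leads much further, to $\atr$ and to the impredicative system~$\pica$.

A.~Freund, N.~Pischke and P.~Uftring~\cite{fpu} have recently shown that the step to~$\aca$ depends on the way in which reals are represented. They use Cauchy sequences without a rate of convergence, which they call slow. The theorems of Bolzano-Weierstrass, Heine-Borel and Arzel\`a-Ascoli then follow from the strong cohesive principle~$\stcoh$. This principle is $\Pi^1_1$-conservative over the infinite pigeonhole principle~$\ipp$ (see~\cite{csy}) and hence $\Pi^0_2$-conservative over~$\pra$.

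It is natural to ask how far up this phenomenon reaches. Dropping the rate absorbs a single Turing jump, so one may expect that it has no effect on theorems that classically yield transfinite recursion or hyperjumps. In the present paper, we show that the phenomenon extends to the top of the five systems and beyond. We consider a collection~$\dst$ of axiom schemes (see Section~\ref{sect:principles}), which includes the following statements for \emph{all} formulas of second-order arithmetic:
\begin{itemize}[label=--]
\item Any definable set of reals is countable or contains a copy of Cantor space. For analytic sets, this is the perfect set theorem, which is equivalent to $\atr$ over~$\aca$ (Section~V.5 of~\cite{simpson09}).
\item Any definable equivalence relation has countably many classes or admits a Cantor set of inequivalent points. For coanalytic relations, this is Silver's dichotomy~\cite{silver80}, which is equivalent to $\pica$ (Section~VI.3 of~\cite{simpson09}).
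\item Any definable set has the Ramsey property. For Borel and analytic sets, these are the theorems of Galvin-Prikry~\cite{galvin-prikry} and Silver~\cite{silver70}. The open and the arithmetical case are already equivalent to $\atr$ and $\pica$, respectively (Sections~V.9 and~VI.6 of~\cite{simpson09}).
\end{itemize}
Some instances of $\dst$ are independent of~$\mathsf{ZFC}$ and some are false (Silver's dichotomy fails for analytic relations). Any conservativity result for~$\dst$ does, of course, cover its true instances.

Let $\dst\slow$ be the version of $\dst$ in which points are given by slow Cauchy sequences. We write $\rca^*$ and $\wkl^*$ for the theories of Simpson and R.~Smith~\cite{simpson-smith}, where $\Sigma^0_1$-induction is replaced by $\Delta^0_0$-induction and the totality of exponentiation. Our main results are as follows:
\begin{itemize}[label=--]
\item The theory $\rca+\stcoh+\dst\slow$ is $\forall\Pi^0_4$-conservative over $\rca+\ipp$ and hence $\Pi^0_2$-conservative over~$\pra$. One can also add Ramsey's theorem for pairs and two colours (Theorem~\ref{thm:slow}).
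\item The theory $\wkl^*+\dst$ is $\forall\Pi^0_3$-conservative over $\rca^*$ and hence $\Pi^0_2$-conservative over elementary function arithmetic~$\efa$ (Theorem~\ref{thm:star}). This fact is itself provable in~$\pra$ (Proposition~\ref{prop:finitistic}).
\item In $\wkl^*$, the failure of $\Sigma^0_1$-induction \emph{implies} Silver's dichotomy for all formulas (Proposition~\ref{prop:outright}).
\end{itemize}
So a single conservative extension of $\pra$ accommodates both the sequential compactness theorems of~\cite{fpu} and central regularity theorems of descriptive set theory. We stress that the conclusion of the dichotomy is not weakened. We obtain a continuous injection on the entire Cantor space, and the two alternatives exclude each other.

There are three limitations. First, the restriction of induction is essential. In the presence of $\Sigma^0_2$-induction, $\stcoh+\dst\slow$ interprets~$\pica$. Secondly, unbounded sets can have different order types when induction is scarce. Our Ramsey property concerns those subsets of the homogeneous set that have full order type. Over~$\rca$, this is the usual statement. Over $\rca^*$, we obtain homogeneity for all unbounded subsets in the open case only. Thirdly, not every theorem becomes weak: the Cantor-Bendixson theorem keeps the strength of $\pica$ in both of our settings (Proposition~\ref{prop:cb}).

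Let us indicate the method. We consider a cut~$M$ in a nonstandard model of arithmetic, together with a cofinal sequence whose length is bounded in~$M$. Every formula is then determined by a coded colouring with $M$-finitely many colours. The difficulty is that the collection of colours that make the formula true is not coded. For Silver's dichotomy, we overcome it by a finite form of potential theory. We minimize an energy for each possible weighting of the colours. Either the minimizers account for every equivalence class, or some weighting is infinite on equivalent pairs and has finite energy. In the second case, the Cauchy-Schwarz inequality produces a Cantor set. Forcing, category and transfinite derivatives are not needed.

Several earlier results are closely related. K.~Yokoyama~\cite{yokoyama} proved that Ramsey's theorem for each fixed exponent and number of colours is $\Pi^0_2$-conservative over~$\rca^*$. This was refined by L.~Ko{\l}odziejczyk, K.~Kowalik and Yokoyama~\cite{kky}. Our construction of a cut in Section~\ref{sect:ramsey} uses the same method, which goes back to the indicators of Kirby and Paris (see also the generic cuts of R.~Kaye and T.~L.~Wong~\cite{kaye-wong}). M.~Fiori-Carones, Ko{\l}odziejczyk, Wong and Yokoyama~\cite{fkwy} proved an isomorphism theorem for models of $\wkl^*$ without $\Sigma^0_1$-induction. They deduced that the analytical hierarchy collapses in such models. We use their theorem, and our Lemma~\ref{lem:types} is a relative of the coding argument in their proof. That lemma also resembles C.~W.~Henson's treatment of countably determined sets in nonstandard analysis~\cite{henson}.

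Concerning theories that include $\Sigma^0_1$-induction, L.~Patey and Yokoyama~\cite{patey-yokoyama} showed that Ramsey's theorem for pairs and two colours ($\mathsf{RT}^2_2$) is finitistically reducible. Hwang has recently proved that it is $\Pi^1_1$-conservative over $\rca+\ipp$ (as reported in~\cite{patey}). F.~Pakhomov~\cite{pakhomov} has shown that L\'evy-Montague reflection, another scheme for arbitrary formulas, is $\Pi^1_1$-conservative over~$\wkl$. We are not aware of previous results of this kind for Silver's dichotomy, the perfect set theorem or the Galvin-Prikry theorem.

\subsection*{Terminology}
A sentence is $\forall\Pi^0_n$ if it has the form $\forall Z\,\varphi(Z)$ with $\varphi\in\Pi^0_n$. Formulas in axiom schemes may contain number and set parameters. We identify sets with their characteristic functions and write $X\res l$ for the part of~$X$ below~$l$. The theory $\efa$ is $\mathsf I\Delta_0+\exp$, with symbols for the Kalm\'ar elementary functions. Recall that $\ipp$ is equivalent to $\Sigma^0_2$-collection and that $\stcoh$ is the conjunction of $\ipp$ with the cohesive principle (see~\cite{fpu}). For background on first-order arithmetic, we refer to~\cite{hajek91}.

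\section{Regularity properties and slow sets}\label{sect:principles}

This section fixes the principles that we study and explains their slow versions. It also records two results from the literature.

Call a function $p\colon2^{<\mathbb N}\to2^{<\mathbb N}$ a \emph{tree map} if it preserves lengths and the initial segment relation. It induces a continuous map on Cantor space, which is given by $p[X]=\bigcup_l p(X\res l)$.

\begin{definition}\label{def:silver}
\emph{Silver's dichotomy} for a formula $E(X,Y)$ asserts that, if $E$ is symmetric and transitive, exactly one of the following holds:
\begin{enumerate}[label=(\roman*)]
\item There is a family $(W_u)_{u\in\mathbb N}$, coded by a single set, such that every~$X$ with $E(X,X)$ admits a $u$ with $E(X,W_u)$.
\item There is a tree map~$p$ such that $E(p[X],p[Y])$ is equivalent to $X=Y$, for all~$X$ and~$Y$.
\end{enumerate}
\end{definition}

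Since we do not require reflexivity, the definition covers equivalence relations on definable subsets of Cantor space, such as Baire space or the class of fast Cauchy sequences. In particular, the formula $X=Y\land\varphi(X)$ yields the perfect set property for $\{X:\varphi(X)\}$.

Given an unbounded set~$H$, we say that $X\subseteq H$ is a \emph{long} subset if each $u$ admits a $v$ such that $X\res v$ has at least as many elements as~$H\res u$. This means that $X$ has the same order type as~$H$. Long subsets are unbounded. With $\Sigma^0_1$-induction, the converse holds as well.

\begin{definition}\label{def:dst}
The theory $\dst$ consists of the following statements, where $E$ and $\varphi$ range over all formulas of second-order arithmetic:
\begin{enumerate}[label=(\alph*)]
\item Silver's dichotomy for~$E$.
\item The \emph{Ramsey property}: There is an unbounded set~$H$, all of whose tails are long, such that $\varphi(X)\leftrightarrow\varphi(H)$ holds for every long~$X\subseteq H$.
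\item The \emph{open Ramsey theorem}: For any set~$F$ of finite sets, there is an unbounded~$H$ such that either all or none of the unbounded $X\subseteq H$ have an initial segment in~$F$.
\item \emph{Partial choice}: If we have $\forall u\exists X\,\varphi(u,X)$, there are an unbounded set~$U$ and a family $(W_u)_{u\in U}$ with $\varphi(u,W_u)$ for all~$u\in U$.
\end{enumerate}
\end{definition}

The condition on tails in~(b) ensures that any finite subset of~$H$ is an initial segment of a long subset. Hence (b) includes Ramsey's theorem for definable $2$-colourings of $n$-tuples.

\begin{definition}
A \emph{slow set} is a sequence $x=(x_s)_{s\in\mathbb N}$ of finite sets such that, for each~$u$, the truth value of $u\in x_s$ is eventually constant. We write $u\in x$ if the eventual value is `true'. The formula $\varphi\slow$ results from $\varphi$ when all set variables range over slow sets. We put $\dst\slow=\{\varphi\slow:\varphi\in\dst\}$.
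\end{definition}

In the presence of $\ipp$, the slow sets are precisely the slow Cauchy sequences in Cantor space. Over~$\aca$, each sentence $\varphi$ is equivalent to~$\varphi\slow$. The first part of the following is standard (see Section~1 of~\cite{fkwy}), and the last sentence is due to D.~Belanger~\cite{belanger}.

\begin{proposition}\label{prop:belanger}
In a model of $\rca+\ipp$, the slow sets represent precisely the $\Delta^0_2$-definable sets. These form a model of~$\rca^*$, whose $\Sigma^0_1$-definable relations are the $\Sigma^0_2$-definable relations of the given model. If the given model satisfies $\stcoh$, they form a model of~$\wkl^*$.
\end{proposition}

Let us confirm that our slow formulas speak about the objects of~\cite{fpu}. The observation on reals goes back to C.-K.~Ho~\cite{ho}.

\begin{remark}
Work in $\rca+\ipp$. Given a slow Cauchy sequence $(x_s)$ of rationals, let $r(k)$ be minimal with $|x_s-x_t|\leq2^{-k}$ for all $s,t\geq r(k)$. Then $(x_{r(k)})$ is a fast Cauchy sequence with a $\Delta^0_2$-definition. Conversely, let $(q_k)$ be such a sequence, with approximations~$q_{ks}$. Put $x_s=q_{ks}$ for the largest $k\leq s$ such that $|q_{is}-q_{js}|\leq2^{-i}$ holds for $i\leq j\leq k$. For any fixed~$k$, collection yields $|x_s-q_k|\leq2^{-k}$ for all large~$s$. So $(x_s)$ is a slow Cauchy sequence with the same limit. Both conversions apply uniformly to families of reals. Furthermore, the open sets of~\cite{fpu} are the unions of $\Sigma^0_2$-collections of rational balls, i.e., the traditional open sets with a slow code. Thus $\dst\slow$ applies to all sets of slow reals (and of tuples of these) that arise from open sets by Boolean operations and projections. For example, each such set is covered by a family of reals or contains a continuous injective image of Cantor space.
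\end{remark}

We will also need the isomorphism theorem that was mentioned above.

\begin{theorem}[Theorem~2.1 of~\cite{fkwy}]\label{thm:iso}
Let $(M,\mathcal X)$ and $(M,\mathcal Y)$ be countable models of~$\wkl^*$. If $\Sigma^0_1$-induction fails relative to some set in $\mathcal X\cap\mathcal Y$, then the two models are isomorphic.
\end{theorem}

\section{Definable sets in a cut}\label{sect:types}

We now describe the models in which $\dst$ will be verified, and we reduce their definable sets to finite colourings.

Throughout, $N$ is a model of~$\efa$. Its elements code the $N$-finite sets and sequences. A \emph{cut} is a non-empty proper initial segment of~$N$ that is closed under successor. Fix a cut~$M$ that is closed under exponentiation, and put
\begin{equation*}
\cod(N/M)=\{x\cap M:x\text{ is an $N$-finite set}\}\quad\text{and}\quad\mathcal M=(M,\cod(N/M)).
\end{equation*}
By~\cite{simpson-smith}, the structure $\mathcal M$ is a model of~$\wkl^*$. When an $N$-finite set~$x$ is substituted for a set variable, it stands for $x\cap M$. Note that $M$ is closed under all elementary functions. Inside~$N$, we may count, take minima and use induction for any condition that is elementary in parameters. We must not do so for conditions that mention~$M$.

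\begin{definition}
A \emph{ladder} for~$M$ is an $N$-finite set $e=\{e_0<\ldots<e_a\}$ with $e_0>0$ and $a\in M$ such that
\begin{equation*}
I_e=\{i\leq a:e_i\in M\}
\end{equation*}
is a cut.
\end{definition}

For a ladder~$e$, we have $e_0\in M$ and $e_a\notin M$. Given $u<e_a$, let $\rho_e(u)$ be the least~$i$ with $u<e_i$. Since $I_e$ is closed under successor, we have
\begin{equation}\label{eq:rho}
u\in M\quad\Leftrightarrow\quad\rho_e(u)\in I_e.
\end{equation}
So membership in~$M$ is determined by a colouring with $a+1\in M$ colours. The next lemma extends this to all formulas.

\begin{lemma}\label{lem:types}
For each formula $\varphi(\vec z)$ of second-order arithmetic, there are elementary functions $\tau_\varphi$ and $b_\varphi$ as well as sets $B_\varphi(I)\subseteq N$, one for each cut~$I$, such that the following holds:
\begin{enumerate}[label=(\alph*)]
\item We have $\tau_\varphi(e,\vec z)<b_\varphi(a)$ whenever $e$ has $a+1$ elements.
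\item If $e$ is a ladder for~$M$ and the number arguments among $\vec z$ lie in~$M$, then
\begin{equation*}
\mathcal M\vDash\varphi(\vec z)\quad\Leftrightarrow\quad\tau_\varphi(e,\vec z)\in B_\varphi(I_e).
\end{equation*}
\end{enumerate}
\end{lemma}
\begin{proof}
We use recursion over~$\varphi$, where equality of sets is treated as an abbreviation. For atomic~$\varphi$, let $\tau_\varphi\in\{0,1\}$ be the truth value in~$N$ and put $B_\varphi(I)=\{1\}$. For a negation, keep the function and complement the set. For a conjunction, take the pair of the two functions and the product of the two sets. For the quantifiers, let the values be the codes of the following $N$-finite sets:
\begin{align*}
\tau_{\exists X\psi}(e,\vec z)&=\{\tau_\psi(e,x,\vec z):x\subseteq[0,e_a)\},\\
\tau_{\exists u\,\psi}(e,\vec z)&=\{\langle\rho_e(u),\tau_\psi(e,u,\vec z)\rangle:u<e_a\}.
\end{align*}
The elements of these sets are bounded in terms of $a$ and~$b_\psi(a)$. One exponentiation thus yields a bound as in~(a), independently of~$e_a$. Let $B_{\exists X\psi}(I)$ consist of the $N$-finite sets that meet~$B_\psi(I)$. Let $B_{\exists u\,\psi}(I)$ consist of those that contain a pair $\langle i,t\rangle$ with $i\in I$ and $t\in B_\psi(I)$. In the first case, (b) is preserved because every set in $\mathcal M$ has the form $x\cap M$ with $x\subseteq[0,e_a)$. In the second case, it is preserved because of~\eqref{eq:rho}.
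\end{proof}

In general, $B_\varphi(I)$ is not definable in~$N$. We will use two features of the lemma: the number $b_\varphi(a)$ of colours lies in~$M$, and the set $B_\varphi(I_e)$ depends on the ladder only through~$I_e$.

\section{Silver's dichotomy}\label{sect:silver}

In this section, we show that the existence of a single ladder entails Silver's dichotomy for all formulas. We begin with a finite result in the spirit of J.~Mycielski's theorem on independent perfect sets for relations of measure zero~\cite{mycielski}. Let us put
\begin{equation*}
K_r=2^{2^{r+1}-r-2},\quad\text{so that}\quad K_1=2\quad\text{and}\quad K_{r+1}=2^{r+1}\cdot K_r^2.
\end{equation*}
It is crucial that the following bound is independent of $n$ and~$k$.

\begin{lemma}[$\efa$]\label{lem:tree}
Consider numbers $n,C\geq1$, finite sets $y_0,\ldots,y_{n-1}$ and a symmetric function $w$ with values in~$\mathbb N$ such that we have
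\begin{equation*}
\sum_{i,i'<n}w(i,i')\leq C\cdot n^2.
\end{equation*}
For any $k$, there is a map $j\colon\{0,1\}^k\to\{0,\ldots,n-1\}$ with the following property: If the longest common initial segment of $s\neq s'$ has length~$l$, then
\begin{equation*}
y_{j(s)}\res l=y_{j(s')}\res l\quad\text{and}\quad w(j(s),j(s'))\leq C\cdot K_{2^{l+1}}.
\end{equation*}
\end{lemma}
\begin{proof}
Number the nodes of the binary tree so that the root is~$1$ and the children of $q$ are $2q$ and~$2q+1$. Then $q$ has depth $\ell(q)=\lfloor\log_2q\rfloor$. For $r\geq1$, the $r$ nodes in $L_r=\{r,\ldots,2r-1\}$ are pairwise incomparable. We get $L_{r+1}$ from $L_r$ when we replace $r$ by its children. Call a map $j\colon L_r\to\{0,\ldots,n-1\}$ good if any $s\neq s'$ in $L_r$ with deepest common ancestor~$q$ satisfy
\begin{equation*}
y_{j(s)}\res\ell(q)=y_{j(s')}\res\ell(q)\quad\text{and}\quad w(j(s),j(s'))\leq C\cdot K_{q+1}.
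\end{equation*}
By induction on $r\leq2^k$, we show that there are at least $n^r/K_r$ good maps on~$L_r$. For $r=1$, all $n$ maps are good.

In the step, put two good maps on $L_r$ into the same class if they agree on $L_r\backslash\{r\}$ and yield the same value $y_{j(r)}\res\ell(r)$. There are at most $2^r\cdot n^{r-1}$ classes. By the Cauchy-Schwarz inequality, the number of ordered pairs $(j_0,j_1)$ from a common class is at least
\begin{equation*}
\frac{(n^r/K_r)^2}{2^r\cdot n^{r-1}}=\frac{2\cdot n^{r+1}}{K_{r+1}}.
\end{equation*}
Such a pair determines a map~$j$ on $L_{r+1}$, which has $j(2r)=j_0(r)$ and $j(2r+1)=j_1(r)$ and takes the common values elsewhere. Different pairs give different maps. As $j_0$ and $j_1$ are good and lie in one class, $j$ is good unless we have
\begin{equation*}
w(j(2r),j(2r+1))>C\cdot K_{r+1}.
\end{equation*}
By the assumption on~$w$, at most $n^{r+1}/K_{r+1}$ maps on $L_{r+1}$ satisfy this inequality. So at least $n^{r+1}/K_{r+1}$ good maps remain, which completes the induction.

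For $r=2^k$, the nodes in $L_r$ are the strings of length~$k$. Any good map is as required, since a node $q$ of depth~$l$ satisfies $q+1\leq2^{l+1}$.
\end{proof}

The minimizers in the next proof are finite analogues of the Fekete points from potential theory.

\begin{theorem}\label{thm:silver}
If there is a ladder for~$M$, then $\mathcal M$ satisfies Silver's dichotomy for every formula.
\end{theorem}
\begin{proof}
Fix a ladder $e=\{e_0<\ldots<e_a\}$. Put $I=I_e$ and $n=e_a$, and let $V$ be the $N$-finite collection of all subsets of~$[0,n)$. Assume that $E$ defines a symmetric and transitive relation in~$\mathcal M$. We suppress parameters.

To show that one of the alternatives from Definition~\ref{def:silver} holds, we may assume that $E$ is reflexive. Indeed, let $E'$ result from~$E$ when the sets $X$ with $\neg E(X,X)$ are added as one new class. Alternative~(i) for $E'$ implies~(i) for~$E$. If $p$ witnesses (ii) for~$E'$, at most one~$X$ is mapped into the new class. Pick a bit~$i$ such that no such~$X$ begins with~$i$. Then $\sigma\mapsto p(i^\frown\sigma)\res|\sigma|$ witnesses (ii) for~$E$.

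With notation from Lemma~\ref{lem:types}, put $b=b_E(a)\in M$ and $B=B_E(I)$. For $x,y\in V$, let $\tau(x,y)$ be the minimum of $\tau_E(e,x,y)$ and $\tau_E(e,y,x)$. Then $\tau$ is a symmetric $N$-finite function with values below~$b$. Since $E$ is symmetric, we have
\begin{equation}\label{eq:E}
\mathcal M\vDash E(x,y)\quad\Leftrightarrow\quad\tau(x,y)\in B.
\end{equation}

Let $\mathcal H$ be the collection of $N$-finite functions $h\colon[0,b)\to[0,a]$. Its cardinality $c=(a+1)^b$ lies in~$M$. Each $h\in\mathcal H$ determines a weight
\begin{equation*}
w_h(x,y)=e_{h(\tau(x,y))}\leq n.
\end{equation*}
Working in~$N$, we choose, for each~$h$, the first tuple $(y^h_0,\ldots,y^h_{n-1})\in V^n$ for which the energy
\begin{equation*}
\sum_{i\neq i'}w_h\big(y^h_i,y^h_{i'}\big)
\end{equation*}
is minimal. Repetitions in the tuple are allowed. For $x\in V$ and $t<b$, we set
\begin{equation*}
\Omega_t(x)=\big\{(h,i)\in\mathcal H\times[0,n):\tau\big(x,y^h_i\big)=t\big\}.
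\end{equation*}
These are subsets of a fixed set with $c\cdot n$ elements. We distinguish two cases.

\emph{Case~1: Each $x\in V$ admits $t\in B\cap[0,b)$ and $m\in M$ with $m\cdot|\Omega_t(x)|\geq n$.} For arbitrary $t<b$ and $m<n$, consider lists of points $x\in V$ with $m\cdot|\Omega_t(x)|\geq n$ such that the sets $\Omega_t(x)$ are pairwise disjoint. Any such list has length at most~$c\cdot m$. In~$N$, choose the first list of maximal length, and write $x_{\langle t,m,k\rangle}$ for its $k$-th entry. For all remaining indices $u$, put $x_u=\emptyset$. This definition mentions neither $B$ nor~$M$. Hence the family of sets $W_u=x_u\cap M$ with $u\in M$ exists in~$\mathcal M$.

Given $x\in V$, take $t$ and $m$ as in the case hypothesis. By maximality, $\Omega_t(x)$ meets $\Omega_t(x_u)$ for some $u=\langle t,m,k\rangle$ with $k<c\cdot m$. Note that $u$ lies in~$M$. If $(h,i)$ is a common element, then \eqref{eq:E} shows that $x$ and $x_u$ are both equivalent to~$y^h_i$. So they are equivalent to each other, and we have~(i).

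\emph{Case~2: Some $x\in V$ satisfies $m\cdot|\Omega_t(x)|<n$ for all $t\in B\cap[0,b)$ and $m\in M$.} Fix this~$x$ and define
\begin{equation*}
h(t)=\max\{i\leq a:e_i\cdot|\Omega_t(x)|\leq e_0\cdot c\cdot n\}\quad\text{for }t<b.
\end{equation*}
The set on the right contains~$0$. As the definition takes place in~$N$, we have $h\in\mathcal H$. For $t\in B$, the case hypothesis yields $h(t)\geq i$ for all~$i\in I$. Since $I$ has no largest element, this entails $h(t)\notin I$. By~\eqref{eq:E}, all $y,y'\in V$ thus satisfy
\begin{equation}\label{eq:finite-weight}
w_h(y,y')\in M\quad\Rightarrow\quad\mathcal M\vDash\neg E(y,y').
\end{equation}
Abbreviate $y_i=y^h_i$. The sets $\Omega_t(x)$ take all minimizers into account, including the one for our particular~$h$. For this reason, we get
\begin{equation*}
\sum_{i<n}w_h(x,y_i)\leq\sum_{t<b}e_{h(t)}\cdot|\Omega_t(x)|\leq b\cdot e_0\cdot c\cdot n.
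\end{equation*}
The energy cannot decrease when a single entry $y_i$ is replaced by~$x$. So for each $i<n$, we have
\begin{equation*}
\sum_{i'\neq i}w_h(y_i,y_{i'})\leq\sum_{i'\neq i}w_h(x,y_{i'})\leq b\cdot e_0\cdot c\cdot n.
\end{equation*}
Together with $w_h(y_i,y_i)\leq n$, this yields
\begin{equation*}
\sum_{i,i'<n}w_h(y_i,y_{i'})\leq C\cdot n^2\quad\text{for}\quad C=b\cdot e_0\cdot c+1\in M.
\end{equation*}
Now apply Lemma~\ref{lem:tree} in~$N$, with $k=n$, to get a map~$j$. For a string $\sigma$ of length at most~$n$, put $p(\sigma)=y_{j(s)}\res|\sigma|$, where $s\in\{0,1\}^n$ is any extension of~$\sigma$. By the lemma, the choice of $s$ does not matter. The restriction of $p$ to~$M$ is thus a tree map in~$\mathcal M$. Each set $X$ of $\mathcal M$ is coded by some $s\in\{0,1\}^n$, and then we have $p[X]=y_{j(s)}\cap M$. If $s$ and $s'$ code different sets, their longest common initial segment has some length~$l\in M$. We obtain
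\begin{equation*}
w_h\big(y_{j(s)},y_{j(s')}\big)\leq C\cdot K_{2^{l+1}}\in M.
\end{equation*}
In view of~\eqref{eq:finite-weight}, this establishes~(ii).

Finally, assume that both (i) and~(ii) hold for the original formula~$E$. Write $\psi(u,X)$ for $E(p[X],W_u)$. Each~$X$ satisfies $\psi(u,X)$ for some~$u$, while each $u$ admits at most one such~$X$. In~$N$, let $z_{\langle u,t\rangle}$ be the first $x\in V$ with $\tau_\psi(e,u,x)=t$, or the empty set if there is none. Given $x\in V$, pick $u\in M$ with $\mathcal M\vDash\psi(u,x)$ and put $t=\tau_\psi(e,u,x)\in M$. Lemma~\ref{lem:types} yields $\mathcal M\vDash\psi(u,z_{\langle u,t\rangle})$ and hence $x\cap M=z_{\langle u,t\rangle}\cap M$. So $\mathcal M$ contains a family that lists all its sets, which is refuted by diagonalization.
\end{proof}

\section{The Ramsey property}\label{sect:ramsey}

For the remaining parts of~$\dst$, we need to choose the cut with more care. The idea is to find many ladders that receive the same colour. Call an elementary function $f(e,z)$ \emph{narrow} if there is an elementary~$g$ such that $f(e,z)\leq g(|e|)$ holds for all finite sets~$e$ and all~$z$ in~$N$. Here $f$ and $g$ have standard definitions without parameters. By Lemma~\ref{lem:types}(a), the functions $\tau_\varphi$ are narrow.

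\begin{definition}\label{def:generic}
A cut $M$ that is closed under exponentiation is \emph{homogeneous} if each narrow~$f$ and each $z\in N$ admit an $N$-finite set $H=\{h_0<\ldots<h_{2a}\}$ with the following properties:
\begin{enumerate}[label=(\roman*)]
\item The value $f(e,z)$ is the same for all $N$-finite $e\subseteq H$ with $a+1$ elements.
\item The set $\{h_0,\ldots,h_a\}$ is a ladder for~$M$, and the cut $I=\{i:h_i\in M\}$ is closed under addition.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:generic}
Assume that $N$ is countable. Let $D$ be an $N$-finite set of nonstandard cardinality $|D|\leq\min D$, such that $2^d<d'$ holds for all $d<d'$ in~$D$. Then there is a homogeneous cut~$M$ with $\max D\notin M$ such that $D\cap M$ is cofinal in~$M$.
\end{lemma}
\begin{proof}
List the pairs of a narrow function and an element of~$N$ as $(f_n,z_n)$ with standard indices~$n$. We construct $N$-finite sets $D=D_0\supseteq D_1\supseteq\ldots$ of nonstandard cardinality. Given~$D_n$, let $a$ be maximal in~$N$ such that some set $H=\{h_0<\ldots<h_{2a}\}\subseteq D_n$ satisfies~(i) for $(f_n,z_n)$. When the size of~$e$ is a fixed standard number, $f_n(e,z_n)$ has a standard bound. So by the finite Ramsey theorem, such a set exists for each standard value of~$a$. Hence the maximal value is nonstandard. Pick a corresponding~$H$ and put
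\begin{equation*}
D_{n+1}=\{h_{2^j}:2^j\leq a\}.
\end{equation*}
This set has nonstandard cardinality, and we have $\min D_{n+1}=h_1>\min D_n$.

Let $M$ consist of all $u\in N$ that lie below $\min D_n$ for some~$n$. The numbers $\min D_n$ form a strictly increasing sequence in~$D$. Thus $M$ omits $\max D$, has $D\cap M$ as a cofinal subset and is closed under exponentiation. It remains to verify (ii) for the set~$H$ from step~$n$. We have $a\leq|D|\leq\min D$ and hence $a\in M$. For $m>n$, the numbers $\min D_m$ have the form $h_{2^j}$ with $2^j\leq a$, where $j$ increases strictly with~$m$. So $I$ is non-empty, and each $i\in I$ admits a $j$ with $i\leq2^j$ and $a\geq2^{j+1}\in I$. It follows that $I$ is a cut below~$a$ that is closed under addition.
\end{proof}

\begin{theorem}\label{thm:dst}
If $M$ is a homogeneous cut, then $\mathcal M$ satisfies~$\dst$.
\end{theorem}
\begin{proof}
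We go through Definition~\ref{def:dst}. Part~(a) holds by Theorem~\ref{thm:silver}.

As a preparation for the other parts, consider any $H$ and~$I$ as in Definition~\ref{def:generic}. By~\eqref{eq:rho}, the set $H\cap M$ is unbounded in~$\mathcal M$. Its tails are long, since $I$ is closed under addition. Each set $X\subseteq H\cap M$ of $\mathcal M$ has a code $x\subseteq\{h_0,\ldots,h_{a-1}\}$. Let $e^X$ consist of the first $a+1$ elements of $x\cup\{h_a,\ldots,h_{2a}\}$. We then have
\begin{equation*}
e^X\subseteq H\quad\text{and}\quad e^X\cap M=X.
\end{equation*}
The element of $e^X$ with index~$i$ lies in~$M$ precisely if $X\res v$ has more than~$i$ elements for some~$v\in M$. When $X$ is long, this is equivalent to $i\in I$. In that case, $e^X$ is a ladder with associated cut~$I$.

(b) Given $\varphi(X)$ with parameters coded by~$z$, choose $H$ for the narrow function
\begin{equation*}
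f(e,z)=\tau_\varphi(e,e,z).
\end{equation*}
Here $e$ serves both as the ladder and as the set that is tested. For long $X\subseteq H\cap M$, Lemma~\ref{lem:types} yields
\begin{equation*}
\mathcal M\vDash\varphi(X)\quad\Leftrightarrow\quad f(e^X,z)\in B_\varphi(I).
\end{equation*}
The right side is independent of~$X$, as required.

(c) Write $F=z\cap M$. Let $f(e,z)$ be the least $r\leq|e|$ such that the set of the first $r$ elements of~$e$ belongs to~$z$, with value $|e|+1$ if there is none. Choose $H$ for this narrow function, and let $r$ be the constant value. By considering~$e^X$, we see that an unbounded $X\subseteq H\cap M$ has an initial segment in~$F$ precisely if some $X\res v$ with $v\in M$ has at least $r$ elements. If this holds for all unbounded~$X$, then $H\cap M$ is as required. If it fails for some unbounded~$X$, it fails for all subsets of~$X$, so that $X$ is as required.

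(d) Assume that $\mathcal M$ satisfies $\forall u\exists X\,\varphi(u,X)$, with parameters coded by~$z$. Choose $H$ for the function $f=\tau_{\exists u\exists X\varphi}$. For $j\leq a$, put $e^j=\{h_j,\ldots,h_{j+a}\}$. Pick an $x\subseteq[0,h_a)$ with $\mathcal M\vDash\varphi(h_0,x)$. We then have $\rho_{e^0}(h_0)=1$ and
\begin{equation*}
t:=\tau_\varphi(e^0,h_0,x,z)\in B_\varphi(I).
\end{equation*}
Recall the definition of $f$ from the proof of Lemma~\ref{lem:types}. Due to $f(e^j,z)=f(e^0,z)$, each $j\leq a$ admits $u_j$ and $x_j$ with
\begin{equation*}
h_j\leq u_j<h_{j+1}\quad\text{and}\quad\tau_\varphi(e^j,u_j,x_j,z)=t.
\end{equation*}
Choosing the first such pair, we get an $N$-finite sequence. Now $u_j$ lies in $M$ precisely for $j\in I$, and these $u_j$ are unbounded in~$M$. For $j\in I$, closure under addition ensures that $e^j$ is a ladder with associated cut~$I$. So we get $\mathcal M\vDash\varphi(u_j,x_j)$, which yields the desired family.
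\end{proof}

\section{Conservativity}

In this section, we derive the conservativity results from the introduction. Both rest on the following construction of models.

\begin{proposition}\label{prop:model}
Let $\sigma(P)$ be a $\Sigma^0_3$-formula such that $\rca^*+\exists P\,\sigma(P)$ is consistent. Then some countable model of $\wkl^*+\dst$ contains a set~$P$ such that $\sigma(P)$ holds and $\Sigma^0_1$-induction fails relative to~$P$.
\end{proposition}
\begin{proof}
Write $\sigma(P)$ as $\exists u\forall v\exists w\,\theta(u,v,w,P)$ with bounded~$\theta$. Take a model of $\rca^*$ with witnesses $P$ and~$u$. By $\Sigma^0_1$-collection, which is available in~$\rca^*$, we have a total function
\begin{equation*}
G(m)=\min\{k>2^m:\forall v\leq m\,\exists w\leq k\,\theta(u,v,w,P)\}.
\end{equation*}
For each standard~$L$, there is a set $D=\{d_0<\ldots<d_L\}$ with $d_0>\max(L,u)$ and $d_{i+1}=G(d_i)$ for $i<L$. By compactness, some countable elementarily equivalent structure contains such a set with nonstandard~$L$. Let $N$ be its first-order part, and let $M$ be given by Lemma~\ref{lem:generic}. Due to Theorem~\ref{thm:dst}, we have $\mathcal M\vDash\wkl^*+\dst$.

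The set $P\cap M$ lies in~$\mathcal M$, since it is coded by $P\res d_L$. As $D\cap M$ is cofinal in the cut~$M$, the latter is closed under~$G$. So $\sigma(P\cap M)$ holds in~$\mathcal M$. Finally, consider the statement that the $i$-th iterate of~$G$ on $d_0$ exists, which is $\Sigma^0_1$ relative to $P\cap M$. In~$\mathcal M$, it holds for $i=0$ and is preserved under successor, but it fails for $i=L\in M$.
\end{proof}

If we apply the proposition to the negation of a $\forall\Pi^0_3$-sentence, we obtain the following. Its last claim uses that $\rca^*$ is $\Pi^0_2$-conservative over $\efa$ (see~\cite{simpson-smith}).

\begin{theorem}\label{thm:star}
The theory $\wkl^*+\dst$ is $\forall\Pi^0_3$-conservative over~$\rca^*$. In particular, it is $\Pi^0_2$-conservative over~$\efa$.
\end{theorem}

We now pass to slow sets over the usual base theory. The hypothesis of the next theorem holds for $\mathsf T=\rca+\stcoh$, by a result of C.~T.~Chong, T.~Slaman and Y.~Yang~\cite{csy}. By Hwang's theorem (see~\cite{patey}), it also holds for $\mathsf T=\rca+\mathsf{RT}^2_2$.

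\begin{theorem}\label{thm:slow}
Let $\mathsf T$ be an extension of $\rca+\stcoh$ that is $\Pi^1_1$-conservative over $\rca+\ipp$. Then $\mathsf T+\dst\slow$ is $\forall\Pi^0_4$-conservative over $\rca+\ipp$. In particular, it is $\forall\Pi^0_3$-conservative over $\rca$ and $\Pi^0_2$-conservative over~$\pra$.
\end{theorem}
\begin{proof}
Assume that $\rca+\ipp+\exists Z\,\chi(Z)$ is consistent, where $\chi(Z)$ has the form $\exists u\forall v\exists w\,\pi(u,v,w,Z)$ with $\pi\in\Pi^0_1$. We need a model of $\mathsf T+\dst\slow+\exists Z\,\chi(Z)$.

It is a $\Pi^0_2$-property of a pair $Z\oplus J$ that $J$ is the Turing jump~$Z'$. When this property holds, $\pi(u,v,w,Z)$ is decided by a single query to~$J$. Thus there is a $\Sigma^0_3$-formula $\sigma(P)$ which says that $P$ has the form $Z\oplus Z'$ with~$\chi(Z)$. By Proposition~\ref{prop:belanger}, the theory $\rca^*+\exists P\,\sigma(P)$ is consistent. Let $\mathcal M$ and $P=Z\oplus Z'$ be given by Proposition~\ref{prop:model}, and write $M$ for the first-order part.

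Since $Z'$ is a set in a model of~$\rca^*$, we have $\Sigma^0_1$-induction and $\Sigma^0_2$-collection relative to~$Z$. So the sets that are $\Delta^0_1$-definable from~$Z$ form a model of $\rca+\ipp$ with first-order part~$M$. By the assumption on~$\mathsf T$, the first-order theory of $(M,Z)$ is consistent with~$\mathsf T$, where $Z$ is treated as a set constant. We now apply Robinson's joint consistency theorem, with two separate sorts of sets. It yields a countable~$M_1$, a set $Z_1\subseteq M_1$ and collections $\mathcal X$ and $\mathcal S$ that contain~$Z_1$, such that we have
\begin{equation*}
(M_1,\mathcal X,Z_1)\equiv(\mathcal M,Z)\quad\text{and}\quad(M_1,\mathcal S)\vDash\mathsf T.
\end{equation*}
Let $\mathcal Y$ consist of the sets that are represented by slow sets of $(M_1,\mathcal S)$. By Proposition~\ref{prop:belanger}, we have $(M_1,\mathcal Y)\vDash\wkl^*$. Both $\mathcal X$ and $\mathcal Y$ contain $Z_1\oplus Z_1'$, relative to which $\Sigma^0_1$-induction fails. Theorem~\ref{thm:iso} shows that $(M_1,\mathcal Y)$ is isomorphic to $(M_1,\mathcal X)$ and hence a model of~$\dst$. This means that $(M_1,\mathcal S)$ satisfies $\dst\slow$. It also satisfies $\mathsf T$ and the arithmetical statement~$\chi(Z_1)$.

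The last claim follows by the classical conservativity theorems of Friedman and Paris and of Parsons (see Chapter~IV of~\cite{hajek91}).
\end{proof}

For Hilbert's program, it matters whether a conservativity result can itself be established by finitary means. Concerning the hypothesis in part~(b) of the next result, we point to the polynomial simulation of the ascending/descending sequence principle (which implies $\stcoh$) that is discussed in Section~2.1 of~\cite{houerou-patey}.

\begin{proposition}\label{prop:finitistic}
(a) Theorem~\ref{thm:star} is provable in~$\pra$.

(b) Assume that $\mathsf T$ has primitive recursive axioms and that $\pra$ proves the hypothesis of Theorem~\ref{thm:slow}. For each finite part of $\dst$, it then proves the conclusion.
\end{proposition}
\begin{proof}
(a) We show that $\pra$ proves Proposition~\ref{prop:model}, read as a statement of relative consistency. This statement is~$\Pi^0_2$, so we may argue in~$\wkl$.

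Consider a first-order theory~$\mathsf U$ with symbols for the elementary functions, a predicate for~$M$, constants for $u$, $D$ and $P\res d_L$, and Skolem functions $z\mapsto H$ for Definition~\ref{def:generic}. It suffices to include the latter for narrow functions of the form $\min(f(e,z),g(|e|))$. The axioms are those of $\efa$ and the statements that $M$ is a homogeneous cut, that the constants are as in the proof of Proposition~\ref{prop:model} (without the requirement that $L$ is nonstandard), and that $D$ is a ladder for~$M$. All of these have universal form. Our verification that $\mathcal M$ has the desired properties uses no induction for formulas that mention~$M$, and each $B_\varphi(I_e)$ is given by a formula of~$\mathsf U$. So the verification yields, primitive recursively, a $\mathsf U$-proof of each required sentence about~$\mathcal M$. By Herbrand's theorem, it remains to find a model of~$\mathsf U$ whose atomic diagram exists as a set.

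The completeness theorem (Section~IV.3 of~\cite{simpson09}) provides $N$ together with its elementary diagram. The sequence $(D_n)$ from Lemma~\ref{lem:generic} is computable from this diagram, and so are the Skolem functions. That each $|D_n|$ is nonstandard follows by $\Pi^0_1$-induction. To make $M$ computable as well, we add one step to the construction: split $D_{n+1}$ at the $n$-th element of~$N$ and keep the larger part. This decides whether that element lies in~$M$, and it does not affect the rest of the proof.

(b) Let $\delta$ be a finite conjunction of axioms from~$\dst$. The appeal to Proposition~\ref{prop:belanger} and Theorem~\ref{thm:iso}, which transfers $\delta$ from $\mathcal X$ to~$\mathcal Y$, concerns one fixed implication in a first-order language with two sorts of sets. It does not depend on~$\chi$. By completeness, it has a fixed formal derivation. So a refutation of $\mathsf T+\delta\slow+\chi(Z)$ yields a joint refutation of $\mathsf T$ (for~$\mathcal S$) and the theory from Proposition~\ref{prop:model} (for~$\mathcal X$). Craig interpolation, which is available in~$\pra$, gives an arithmetical statement about~$Z$ that is proved by the first theory and refuted by the second. By hypothesis, $\rca+\ipp$ proves it. But then the second theory proves it as well, by relativization to the sets that are computable from~$Z$. So this theory is inconsistent. By the proof of~(a), the same holds for $\rca^*+\exists P\,\sigma(P)$ and hence for $\rca+\ipp+\exists Z\,\chi(Z)$.
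\end{proof}

\section{Where the strength remains}

To conclude, we compare two theorems that are classically equivalent to~$\pica$. For Silver's dichotomy, the proof in Section~\ref{sect:silver} made no use of homogeneity. This leads to a sharper result, which shows that the strength of the dichotomy depends entirely on induction.

\begin{proposition}\label{prop:outright}
(a) Over $\wkl^*$, the negation of $\Sigma^0_1$-induction implies Silver's dichotomy for every formula.

(b) Over $\rca+\stcoh$, the negation of $\Sigma^0_2$-induction implies the slow version of Silver's dichotomy for every formula.
\end{proposition}
\begin{proof}
In view of Proposition~\ref{prop:belanger}, it suffices to prove~(a). Let $(M,\mathcal X)$ be a countable model of $\wkl^*$ in which $\Sigma^0_1$-induction fails. There are an unbounded set $A\in\mathcal X$ of positive numbers and an $a\in M$ such that each $A\res u$ has fewer than $a$ elements (see Section~1 of~\cite{fkwy}). By the Wilkie-Paris end extension theorem, in the version for $\wkl^*$ due to A.~Enayat and Wong~\cite{enayat-wong}, $M$ has a proper end extension $N_0\vDash\mathsf I\Delta_0$ in which $A$ is coded.

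By overspill, each standard~$n$ admits a $d\in N_0\backslash M$ whose $n$-fold exponential exists. In a suitable elementary extension $(N_1,M_1)$ of the pair $(N_0,M)$, a single $d$ works for all~$n$. The iterated exponentials of this~$d$ are cofinal in an initial segment $N\vDash\efa$ of~$N_1$. As codes can be truncated at~$d$, we have $\cod(N/M_1)=\cod(N_1/M_1)$. To get a ladder for~$M_1$, truncate the code of~$A$, add $a+1$ numbers above~$d$, and take the first $a+1$ elements. Theorem~\ref{thm:silver} now shows that $(M_1,\cod(N_1/M_1))$ satisfies $\wkl^*$ and Silver's dichotomy for every formula. By elementarity, so does $(M,\cod(N_0/M))$. The latter is isomorphic to $(M,\mathcal X)$ by Theorem~\ref{thm:iso}, because $\Sigma^0_1$-induction fails relative to~$A$.
\end{proof}

The Cantor-Bendixson theorem behaves differently. It asserts that any tree $T\subseteq2^{<\mathbb N}$ has a perfect (possibly empty) subtree~$Q$ such that some family contains all paths of~$T$ that are not paths of~$Q$. The following observation is the first step of the classical reversal, which turns out to need no $\Sigma^0_1$-induction.

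\begin{proposition}\label{prop:cb}
Over $\rca^*$, the Cantor-Bendixson theorem is equivalent to $\pica$. Over $\rca+\ipp$, its slow version holds precisely if the slow sets form a model of~$\pica$.
\end{proposition}
\begin{proof}
Over $\aca$, the equivalence is proved in Section~VI.1 of~\cite{simpson09}. So it suffices to derive $\Sigma^0_1$-comprehension, which yields $\Sigma^0_1$-induction over~$\rca^*$. Given a bounded formula~$\theta$, let $T$ consist of the strings $0^n$ and of all strings $0^n1\sigma$ such that $\theta(n,m)$ fails for every~$m<|\sigma|$. Consider the subtree~$Q$. If $\exists m\,\theta(n,m)$ holds, then $T$ is finite above $0^n1$, so that this string does not lie in~$Q$. Otherwise, $T$ contains all extensions of~$0^n1$. Diagonalization yields a path through $0^n1$ outside of the given family, so that we get $0^n1\in Q$. Hence $\{n:\exists m\,\theta(n,m)\}$ is computable from~$Q$. The claim about slow sets follows by Proposition~\ref{prop:belanger}.
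\end{proof}

\end{document}
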